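\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cone}{^{\vartriangleleft}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nerve}{Nerve}

\begin{document}
\title{Cofibrant Posets are Peelable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Thomason showed that the cofibrant objects of his model structure on small categories are posets, but not which posets they are. We introduce a combinatorial condition, peelability, that can be tested in polynomial time on finite posets. We will prove that every cofibrant poset is peelable, and that a poset with a least element is cofibrant if and only if it is peelable. The same condition singles out the cofibrant two-dimensional simplicial complexes, and all cofibrant objects of a second model structure with Thomason's weak equivalences. We also characterize the fibrant categories by one explicit axiom in each dimension.
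\end{abstract}
\maketitle

\section{Introduction}
Small categories are a model for spaces, and relative categories are a model for $\infty$-categories. These facts are expressed by the model structures of Thomason \cite{Tho} and of Barwick and Kan \cite{BK}. Both are defined through a double subdivision, which makes their fibrant and cofibrant objects hard to recognize. Yet these objects tell us when a map in the homotopy category is represented by an actual functor.

On the fibrant side, Meier and Ozornova \cite{MO} showed that the weak equivalences of a partial model category form a fibrant category, and Meier \cite{Mei} showed that fibration categories are fibrant relative categories. Both papers point out that no convenient description of all fibrant objects is known.

On the cofibrant side, Thomason proved that every cofibrant category is a poset. Bruckner and Pegel \cite{BP} found several families of cofibrant posets, among them finite zigzags, countable trees and all posets with at most five elements. May, Stephan and Zakharevich \cite{MSZ} added the finite posets of dimension one and found a poset with six elements that is not cofibrant. A general criterion has been missing; see \cite{Min} for a recent account.

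Call a finite poset \emph{coherent} if every non-empty set of elements that pairwise have upper bounds has a supremum. Call an element $x$ of a finite poset \emph{removable} if the elements $\geq x$ form a coherent poset and the set of elements $<x$ is empty or has a greatest element. The poset is \emph{peelable} if it can be emptied by deleting removable elements one after the other. Definition \ref{Peel} extends this to infinite posets. We write $P\cone$ for $P$ with a new initial object.

\begin{mthm*}
Every Thomason cofibrant category is a peelable poset, and a category with an initial object is cofibrant if and only if it is a peelable poset. More precisely, the following are equivalent for a small category $P$:
\begin{enumerate}
\item $P$ is a peelable poset;
\item $P\cone$ is Thomason cofibrant;
\item $P$ is cofibrant in the \emph{coherent model structure} of Proposition \ref{CohModel}, which has Thomason's weak equivalences and more cofibrations.
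\end{enumerate}
\end{mthm*}

For finite posets the order of the deletions does not matter, so the criterion can be tested in polynomial time. It shows for example that the proper subsets of a four-element set do not form a cofibrant poset. The statement in \cite{BP} that finite semilattices are cofibrant therefore has to be read for join-semilattices only.

Without a least element, the converse is more delicate. We prove it in the following case.

\begin{thm*}
The face poset of a finite simplicial complex of dimension at most two is Thomason cofibrant if and only if it is peelable. In particular, the boundary of the tetrahedron is the only connected closed triangulated surface whose face poset is not cofibrant.
\end{thm*}

The same method applies to fibrant objects. Let $W_n$ be the set of words of length $n$ in the letters $0,1,\ast$ that contain no two consecutive $1$'s and do not consist of $\ast$'s alone. Order it letterwise by $\ast<0$ and $\ast<1$. For instance, $W_2$ is a zigzag with seven elements.

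\begin{thm*}
A category $\CC$ is Thomason fibrant if and only if, for every $n\geq2$, every functor $\varphi\colon W_n\to\CC$ admits natural transformations $\varphi\to G\leftarrow w$ with $w$ constant.
\end{thm*}

These axioms play the role for $\Ex^2$ that the calculus of fractions plays for $\Ex$ in \cite{LTW}.

Our results fall short of a complete classification in two respects. We have no criterion for all posets without a least element, and Example \ref{NotSuff} shows that peelability alone is not one. For the Barwick--Kan model structure we obtain necessary and sufficient conditions only when every morphism is a weak equivalence (Corollary \ref{BKCor}).

The description of cells by the construction $\KK$ below is taken from \cite{MO} and \cite{Mei}. Coherent posets come from domain theory, and the retraction in Lemma \ref{Cylinder} is a finite form of Plotkin's universality theorem \cite{Plo}. Deleting an element with a unique lower cover goes back to Stong \cite{Sto}, and Proposition \ref{Criteria}(3) refines the deletion of dominated vertices studied in \cite{BM}.

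The article is organized as follows. In Section \ref{CellSection}, we will describe the cells of the Thomason model structure. In Section \ref{PeelSection}, we will prove the main theorem. In Section \ref{SurfSection}, we will deduce the other two theorems from a criterion for lifting cones, whose proof is postponed to Section \ref{ConeSection}.

\section{Cells and Cones in Categories}\label{CellSection}
In this section, we will fix notation and collect some facts about cell complexes in $\Cat$.

For an element $x$ of a poset, $\up x$ and $\down x$ are the sets of elements $\geq x$ and $\leq x$. A subset is \emph{bounded} if it has an upper bound. A finite poset is \emph{bounded complete} if every non-empty bounded subset has a supremum; it is enough to check this for pairs. The new least element of $D\cone$ is called $\bot$.

Simplicial complexes are finite. We write $D(F)$ for the poset of non-empty simplices of $F$, and $\Delta(Q)$ for the complex of chains in a finite poset $Q$. A complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex.

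\begin{thm}[\cite{Tho}]
There is a model structure on $\Cat$ whose weak equivalences and fibrations are detected by $\Ex^2\Nerve$. The left adjoint $c\Sd^2$ of this functor is left Quillen, and the cofibrations are generated by the maps $c\Sd^2\partial\Delta[n]\to c\Sd^2\Delta[n]$ for $n\geq0$.
\end{thm}

Unless we say otherwise, model categorical terms refer to this structure. The category $S_n=c\Sd^2\partial\Delta[n]$ is the poset of non-empty chains of proper non-empty subsets of $\{0,\dots,n\}$, ordered by inclusion.

For a poset $D$, set
\[\KK(D)=D\times\{0<1\}\cup_{D\times1}D\cone,\]
and identify $D$ with $D\times0$. An extension of $\varphi\colon D\to\CC$ to $\KK(D)$ consists of a functor $G\colon D\cone\to\CC$ and a natural transformation $\varphi\to G|_D$. We call it a \emph{cone} on $\varphi$, with \emph{apex} $G(\bot)$. For a simplicial complex $F$, the poset $\KK(D(F))$ is the face poset of the simplicial cone $F*v$. In particular, the generating cofibrations are the maps $S_n\to\KK(S_n)$.

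\begin{lemma}\label{Pushout}
Let $f\colon D\to X$ be a map of posets. The pushout $X\cup_D\KK(D)$ in $\Cat$ is the poset $X\sqcup D\cone$ in which $X$ is a down-set and in which, for $x\in X$ and $d\in D\cone$, we have $x\leq d$ if and only if $d\neq\bot$ and $x\leq f(d)$.
\end{lemma}
\begin{proof}
Every morphism $x\to d$ factors through $f(d)\to d$. Hence a functor out of this poset is the same as a functor on $X$ together with a cone on its composite with $f$.
\end{proof}

We call the up-set $D\cone$ of this pushout a \emph{cell}. The posets $S_n$ are coherent, since a union of chains is a chain as soon as all pairwise unions are. Coherence passes from $D$ to $D\cone$, to up-sets of $D$ and to retracts of $D$.

\begin{lemma}\label{Cylinder}
If $E$ is a coherent poset with a least element, then $E\times0\to E\times\{0<1\}$ is a cofibration.
\end{lemma}
\begin{proof}
Let $\{x_1,y_1\},\dots,\{x_r,y_r\}$ be the unbounded pairs in $E$, and let $x_{r+1},\dots,x_t$ be a list of all elements of $E$. Put $n=2t$ and, for $1\leq i\leq t$,
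\[A_i=\{0,\dots,2i-2\}\cup\{2i-1\},\qquad B_i=\{0,\dots,2i-2\}\cup\{2i\}.\]
The only incomparable pairs among these sets are the $\{A_i,B_i\}$. For $e\in E$, let $c_e$ consist of the $A_i$ with $x_i=e$ and the $B_i$ with $i\leq r$ and $y_i=e$. Define
\[\alpha\colon E\to S_n,\quad e\mapsto\bigcup_{e'\leq e}c_{e'},\qquad\quad \rho\colon S_n\cone\to E,\quad\gamma\mapsto\sup\{e\mid c_e\subseteq\gamma\},\]
where $\bot$ is read as the empty chain. The set $\alpha(e)$ is a chain because no unbounded pair lies below $e$. The supremum exists because a chain cannot contain both $A_i$ and $B_i$. Using the indices $i>r$, we see that $c_{e'}\subseteq\alpha(e)$ only if $e'\leq e$. Thus $\rho\alpha=\id$, and $\alpha$ and $\rho$ exhibit our map as a retract of $S_n\to\KK(S_n)$.
\end{proof}

\begin{lemma}\label{Center}
Let $A$ and $B$ be non-empty subsets of a bounded complete poset such that every element of $A$ is comparable with every element of $B$. Then some element is comparable with all elements of $A\cup B$.
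\end{lemma}
\begin{proof}
By symmetry, we may assume that $A$ contains a maximal element of $A\cup B$. This element bounds $B$, so $b=\sup B$ exists. An element of $A$ lies either above all of $B$ or below some element of $B$. In both cases it is comparable with $b$.
\end{proof}

\begin{prop}\label{CohModel}
There is a left proper combinatorial model structure on $\Cat$ with Thomason's weak equivalences whose cofibrations are generated by the maps $D\to\KK(D)$ for coherent $D$. Every Thomason cofibration is a cofibration in it.
\end{prop}
\begin{proof}
We use Smith's theorem in the form of \cite[Proposition A.2.6.13]{Lur}. It has three hypotheses.

First, the weak equivalences must form a perfect class. They do, as they are the preimage of the weak equivalences of simplicial sets under the nerve, which preserves filtered colimits. Second, cobase change along a pushout of a generating map must preserve weak equivalences. This holds because $D\to\KK(D)$ is a Dwyer map, and the nerve takes pushouts along Dwyer maps to homotopy pushouts \cite[Proposition 4.3]{Tho}. Third, a functor with the right lifting property with respect to the generating maps must be a weak equivalence. This holds because the $S_n$ are coherent, which also gives the last claim.
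\end{proof}

We call this the \emph{coherent model structure}. By Lemma \ref{Pushout}, the cell complexes in both model structures are posets. In either structure, a category $P$ receives a trivial fibration $X\to P$ from a cell complex, and $P$ is cofibrant if and only if this functor has a section.

\section{Cofibrant Posets are Peelable}\label{PeelSection}
Our goal in this section is to prove the main theorem.

\begin{defi}\label{Peel}
A poset $P$ is \emph{peelable} if all sets $\down x$ are finite and there is a well-ordering $\prec$ of $P$ such that for every $x\in P$:
\begin{itemize}
\item[(P1)] the poset $U_x=\{y\mid y\preceq x,\ y\geq x\}$ is finite and coherent;
\item[(P2)] the set $\{y\mid y\prec x,\ y<x\}$ is empty or has a greatest element with respect to $\leq$.
\end{itemize}
\end{defi}

For finite $P$, this says that the elements can be deleted in the order opposite to $\prec$, as in the introduction.

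\begin{prop}\label{Necessary}
Every cofibrant object of the coherent model structure is a peelable poset.
\end{prop}
\begin{proof}
Let $X=\bigcup_\alpha X_\alpha$ be a cell complex, where $X_{\alpha+1}=X_\alpha\sqcup E_\alpha$ with a coherent cell $E_\alpha$. Let $s\colon P\to X$ and $r\colon X\to P$ satisfy $rs=\id$. Then $P$ is a poset.

Lemma \ref{Pushout} and induction on the cell containing an element $e\in X$ give two facts. The set $\down e$ is finite. Furthermore, $\down e\cap X_\alpha$ is empty or has a greatest element, which we call $\partial_\alpha e$. As $s$ is injective, the sets $\down x$ in $P$ are finite too. Define
\[P_\alpha=\{x\in P\mid\text{there is }e\in X_\alpha\text{ with }e\leq s(x)\text{ and }r(e)=x\}.\]
Equivalently, $x\in P_\alpha$ if $\partial_\alpha s(x)$ is defined and $r\partial_\alpha s(x)=x$. The $P_\alpha$ form an increasing filtration of $P$ that starts with $\emptyset$ and is continuous at limit ordinals.

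We claim that $\down x\cap P_\alpha$ is empty or has a greatest element $\pi_\alpha x$. We use induction on the size of $\down x$, and may assume $x\notin P_\alpha$. If $\partial_\alpha s(x)$ is undefined, the set is empty. Otherwise $x'=r\partial_\alpha s(x)$ is smaller than $x$, and every $y\in\down x\cap P_\alpha$ satisfies $y=r\partial_\alpha s(y)\leq x'$. Hence $\down x\cap P_\alpha=\down x'\cap P_\alpha$, and the claim follows.

Now fix $\alpha$ and consider $t=\partial_{\alpha+1}s\colon P_{\alpha+1}\to X_{\alpha+1}$. This map is order-preserving and satisfies $rt=\id$. It sends the layer $P_{\alpha+1}\setminus P_\alpha$ into $E_\alpha$, so the layer is finite. Well-order $P$ by listing the layers in turn, and by listing larger elements before smaller ones within each layer.

Let $x\in P_{\alpha+1}\setminus P_\alpha$. The set in (P2) is $\down x\cap P_\alpha$, so (P2) holds by the claim. The set $U_x$ is $\up x\cap P_{\alpha+1}$. It is mapped by $t$ into the up-set of $t(x)$ in $E_\alpha$, and $e\mapsto\pi_{\alpha+1}r(e)$ is an order-preserving left inverse on this up-set. Thus $U_x$ is a retract of a coherent poset, which gives (P1).
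\end{proof}

For the converse we build a section one element at a time. The elements are inserted \emph{below} those already present, and the lifts of the elements above the new one are replaced at each step.

\begin{prop}\label{Sufficient}
If $P$ is peelable, then $P$ is cofibrant in the coherent model structure and $P\cone$ is Thomason cofibrant.
\end{prop}
\begin{proof}
Let $p\colon X\to P$ be a trivial fibration of the coherent model structure with $X$ a poset. For each initial segment $I$ of $(P,\prec)$ we construct an order-preserving section $s_I\colon I\to X$ of $p$. For $I\subseteq J$ and $z\in I$, we will have $s_J(z)=s_I(z)$ unless some element of $J\setminus I$ lies below $z$. As $\down z$ is finite, the value at $z$ changes only finitely often. At a limit stage we take the eventual values, and these again form an order-preserving section.

Suppose that $s=s_I$ is given and that $x$ is the next element. There are two cases.

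If no element of $I$ lies below $x$, put $D=U_x\setminus\{x\}$. This poset is coherent and $D\cone=U_x$. The inclusion $U_x\to P$ is a cone on $ps|_D$, which lifts to a cone $G\colon U_x\to X$ on $s|_D$.

Otherwise, let $y$ be the greatest element of $I$ below $x$. Define $f\colon U_x\to I$ by $f(x)=y$ and $f(z)=z$ for $z\neq x$. This is order-preserving and satisfies $f(z)\leq z$. By Lemma \ref{Cylinder}, there is a section $G\colon U_x\to X$ of $p$ with $sf\leq G$.

In both cases, define the new section to be $G$ on the up-set $U_x$ of $I\cup\{x\}$, and $s$ elsewhere. To see that it is order-preserving, let $u<z$ with $u\notin U_x$ and $z\in U_x$. If $z\neq x$, then $s(u)\leq s(z)\leq G(z)$. If $z=x$, then $s(u)\leq s(y)\leq G(x)$. This proves the first statement.

For the second, well-order $P\cone$ by putting $\bot$ first. Then (P1) and (P2) still hold, and the first case occurs only for $x=\bot$, where $D=\emptyset=S_0$. So the construction works for every Thomason trivial fibration $X\to P\cone$ with $X$ a poset.
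\end{proof}

\begin{proof}[Proof of the Main Theorem]
The two propositions show that (3) implies (1), and that (1) implies (2) and (3). A Thomason cofibrant category satisfies (3), so it is a peelable poset. In particular, (2) implies that $P\cone$ is peelable. Restricting the well-ordering to $P$ then gives (1). Finally, a poset $P$ with a least element is a retract of $P\cone$, so it is Thomason cofibrant if it is peelable.
\end{proof}

\begin{cor}\label{Greedy}
Let $x$ be a removable element of a finite poset $P$. Then $P$ is peelable if and only if $P\setminus\{x\}$ is. Consequently, peelability can be decided in polynomial time, and so can the cofibrancy of a finite poset with a least element.
\end{cor}
\begin{proof}
One direction holds by definition. For the other, sending $x$ to the greatest element of $P\cone$ below it retracts $P\cone$ onto $(P\setminus\{x\})\cone$, and cofibrant objects are closed under retracts.

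Thus it suffices to delete removable elements in any order. Removability can be tested in polynomial time, because a finite poset is coherent if and only if its bounded pairs have suprema and its pairwise bounded triples are bounded.
\end{proof}

\begin{example}\label{Complexes}
The face poset of a simplicial complex $K$ is peelable if and only if the vertices can be numbered $v_1,\dots,v_n$ so that the link of $v_j$ in the subcomplex induced on $v_1,\dots,v_j$ is flag for every $j$.

Indeed, a simplex of positive dimension is not removable, and a vertex $v$ is removable exactly if its link is flag. Once such a $v$ is deleted, the simplices containing it can be deleted in order of increasing dimension. This leaves the face poset of $K-v$, and we conclude by Corollary \ref{Greedy}.

In particular, $D(\partial\Delta^n)$ is not peelable for $n\geq3$. Hence neither it nor the meet-semilattice $D(\partial\Delta^n)\cone$ of proper subsets of $\{0,\dots,n\}$ is cofibrant.
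\end{example}

The next example shows that the hypothesis of a least element cannot be dropped.

\begin{example}\label{NotSuff}
Let $P$ have elements $a,a'$ and $e_i,g_i$ for $i\in\mathbb{Z}/4$, with $a,a'<e_i$ and $e_i,e_{i+1}<g_i$. It is the face poset of a $2$-sphere cut into four lunes. All sets $\up x$ are coherent, so $P$ is peelable. We will show that it is not cofibrant.

No element of $P$ has a greatest element strictly below it. By induction from the bottom, an order-preserving map $d\colon P\to P$ with $d\leq\id$ is therefore the identity.

Suppose that a map $r\colon X\to P$ from a Thomason cell complex has a section. Choose a section $s$ whose last cell $E=S_n\cone$ is as early as possible, and let $f$ be the attaching map of $E$. It is enough to find an order-preserving $s'$ with values in earlier cells and $rs'\leq\id$, since $s'$ is then an earlier section.

If $s$ misses $\bot\in E$, let $s'$ be $fs$ on $s^{-1}(E)$ and $s$ elsewhere. Otherwise we may assume $s(a)=\bot$. Then $s(a')\notin E$, and the $s(e_i)$ are non-empty chains of subsets. Every member of $s(e_1)\cup s(e_3)$ is comparable with every member of $s(e_2)\cup s(e_4)$. By Lemma \ref{Center}, some proper non-empty subset $m$ is comparable with all of them. Put $\gamma_i=s(e_i)\cup\{m\}$ and
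\[s'(a')=s(a'),\qquad s'(a)=f(\{m\}),\qquad s'(e_i)=f(\gamma_i),\qquad s'(g_i)=f(\gamma_i\cup\gamma_{i+1}).\]
This map is order-preserving. The element $r(\gamma_i\cup\gamma_{i+1})$ lies above $e_i$ and $e_{i+1}$, so it is $g_i$. Thus $r(\gamma_i)$ lies above $e_i$ and below $g_{i-1}$ and $g_i$, so it is $e_i$. Finally, $r(\{m\})$ lies above $a$ and below all $e_i$, so it is $a$. As $f(\gamma)\leq\gamma$ in $X$ for every non-empty chain $\gamma$, we obtain $rs'\leq\id$.
\end{example}

\section{Cofibrant Surfaces and Fibrant Categories}\label{SurfSection}
In this section, we will prove the two remaining theorems of the introduction. Both rest on a criterion for lifting cones.

Let $p\colon X\to Y$ be a functor. A simplicial complex $F$ is \emph{$p$-free} if $p$ has the right lifting property with respect to $D(F)\to\KK(D(F))$. It is \emph{free} if this map is a cofibration.

A \emph{join} in a flag complex is a pair $(A,B)$ of non-empty sets of vertices such that each vertex of $A$ is equal or adjacent to each vertex of $B$. A \emph{center} of the join is a vertex that is equal or adjacent to each vertex of $A\cup B$. A \emph{flag cone} is a flag complex with a vertex adjacent to all other vertices.

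Let $Q_n$ be the poset with elements $a_j$ and $z_j$ for $1\leq j\leq n$, where an element of smaller index lies below an element of larger index, except that $a_j$ and $a_{j+1}$ are incomparable. The only other incomparable pairs are the $\{a_j,z_j\}$. We have $\sup\{a_j,z_j\}=z_{j+1}$ and $\sup\{a_j,a_{j+1}\}=z_{j+2}$ whenever these pairs are bounded, so $Q_n$ is bounded complete. Writing $0$ for $z_j$, $1$ for $a_j$ and $\ast$ for neither identifies $D(\Delta(Q_n))$ with $W_n$.

The following proposition will be proved in Section \ref{ConeSection}.

\begin{prop}\label{Criteria}\leavevmode
\begin{enumerate}
\item If $Q$ is bounded complete, then $\Delta(Q)$ is free.
\item Flag cones are free.
\item Let $p$ be a functor for which all flag cones and all $\Delta(Q_n)$ with $n\geq2$ are $p$-free. Let $y$ be a vertex of a flag complex $F$ such that every join containing $y$ has a center other than $y$. If $F-y$ is $p$-free, then so is $F$.
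\end{enumerate}
\end{prop}

By (1) and (2), part (3) applies to every trivial fibration. We treat fibrant objects first.

\begin{thm}\label{Fibrant}
A category $\CC$ is fibrant if and only if every functor $W_n\to\CC$ with $n\geq2$ admits a cone.
\end{thm}
\begin{proof}
Let $n\geq2$. In $Q_n$, the element $z_2$ is the least one strictly above $a_1$, and after deleting $a_1$ the element $z_1$ is least. So the nerves of $Q_n$ and $W_n$ are contractible, and so is that of $\KK(W_n)$. By Proposition \ref{Criteria}(1), $W_n\to\KK(W_n)$ is a trivial cofibration. This shows that the condition is necessary.

Conversely, assume the condition and let $p\colon\CC\to\ast$. A flag cone with cone point $c$ is $p$-free, because $\sigma\mapsto\varphi(\sigma\cup\{c\})$ is a cone on any diagram $\varphi$. Hence Proposition \ref{Criteria}(3) applies to $p$.

By \cite[Lemma 4.2]{MO}, a category is fibrant if and only if every functor from $c\Sd^2\Lambda^n[n]$ to it admits a cone, for all $n\geq1$. We must therefore show that $\Delta(Q)$ is $p$-free, where $Q$ is the poset of non-empty faces of $\Lambda^n[n]$.

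The faces containing the vertex $n$ span a flag cone in $\Delta(Q)$. Add the other faces one at a time, in order of increasing dimension. Each intermediate poset is bounded complete: the supremum of a bounded set with union $\tau$ is $\tau$ if $\tau$ is present, and $\tau\cup\{n\}$ otherwise. So every join has a center by Lemma \ref{Center}. If this center is the face $\sigma$ just added, then $\sigma\cup\{n\}$ is a center too, since it is the least element strictly above $\sigma$. Proposition \ref{Criteria}(3) finishes the induction.
\end{proof}

We turn to two-dimensional complexes. Here the difficulty is that a link may contain a square, which is a join without a center. We will create a preliminary apex for each vertex early on, attach it along auxiliary lifts of the edges, and correct the edges afterwards.

Let $K$ be a simplicial complex of dimension at most two, and let $p\colon X\to D(K)$ be a trivial fibration with $X$ a poset. Let $L$ be a subcomplex of the link of a vertex $v$, and let $t\colon D(L)\to X$ be a section of $p$. A \emph{$v$-cone} on $t$ is a cone $G$ with $pG(\sigma)=\sigma\cup\{v\}$, where $\bot$ is read as $\emptyset$.

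Two sections $t,t'$ over $D(L)$ are \emph{homotopic} if they agree on vertices and, for every edge $e=\{a,b\}$, the elements $t(e)$ and $t'(e)$ are connected by a zigzag of elements of $p^{-1}(e)$ that all lie above $t(a)$ and $t(b)$.

\begin{lemma}\label{Edges}
Suppose that $L$ is flag and that $t$ and $t'$ are homotopic. If $t$ admits a $v$-cone, then so does $t'$.
\end{lemma}
\begin{proof}
The complex $L$ is a graph without $3$-cycles. We may assume that $t$ and $t'$ differ only at one edge $e=\{a,b\}$, where their values are comparable. If $t'(e)\leq t(e)$, the same cone works. So let $t(e)\leq t'(e)$.

Let $Z$ be the union of the cone $w*L$ and a new triangle $\{a,b,q\}$. This is a flag complex. Consider a join $(A,B)$ with $q\in A$, so that $B\subseteq\{a,b,q\}$. If $B$ contains $a$ or $b$, that vertex is a center. If $B=\{q\}$, then $a$ is a center. By Proposition \ref{Criteria}, $Z$ is free.

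Define $\varphi\colon D(Z)\to X$ by $t$ and its $v$-cone on $w*L$, and by $t'(e)$ on the simplices containing $q$. The cone $\sigma\mapsto p\varphi(\sigma)\cup\{v\}$ on $p\varphi$ lifts to a cone $H$ on $\varphi$. Now take $H(\{a,b,q\})$ on $e$, and $H$ on the other elements of $D(L)\cone$. This is a $v$-cone on $t'$.
\end{proof}

\begin{thm}\label{Surfaces}
If $K$ has dimension at most two, then $D(K)$ is cofibrant if and only if it is peelable.
\end{thm}
\begin{proof}
One direction is part of the main theorem. For the other, number the vertices as in Example \ref{Complexes}. Let $K_j$ be the subcomplex induced on $v_1,\dots,v_j$, and let $L_j\subseteq K_{j-1}$ be the link of $v_j$ in $K_j$, which is flag. By induction on $j$, we construct
\begin{itemize}
\item a section $s$ of $p$ over $D(K_j)$;
\item for each $i>j$, a section $t_i$ over $D(L_i\cap K_j)$ that is homotopic to the restriction of $s$, together with a $v_i$-cone $G_i$ on $t_i$.
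\end{itemize}
For $j=0$ we only choose a lift of each vertex. For $j=n$ we obtain the desired section.

Suppose that the data for $j-1$ are given, and write $v=v_j$. By Lemma \ref{Edges}, there is a $v$-cone $G$ on $s|_{D(L_j)}$. We build a flag complex $Z$, starting from $w*L_j$. For each $i>j$ with $v\in L_i$, add a vertex $w_i$. For each edge $\{a,v\}$ of $L_i\cap K_j$, add a path
\[w-a_{i1}-a_{i2}-a_{i3}-w_i\]
with three new vertices, and the triangle $\{w,a,a_{i1}\}$. Note that $a$ is a vertex of $L_j$.

We claim that $Z$ is free. Deleting the vertices of $L_j$ leaves the barycentric subdivision of a simple graph, which is free by Proposition \ref{Criteria}(1). Put these vertices back one at a time, and consider a join $(A,B)$ such that $A$ contains the vertex $a$ just added. Every vertex of $B$ is equal or adjacent to $w$. If $w$ is not a center, then $A$ contains a vertex that is neither equal nor adjacent to $w$ and has a common neighbor with $a$. This vertex is some $a_{i2}$, and then $B=\{a_{i1}\}$. Hence $a_{i1}$ is a center, and Proposition \ref{Criteria}(3) proves the claim.

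Define $\varphi\colon D(Z)\to X$ as follows. On $w*L_j$ use $s$ and $G$. Send $w_i$ to $G_i(\bot)$ and $\{a_{i3},w_i\}$ to $G_i(a)$. On each remaining simplex, replace $a_{i1},a_{i2},a_{i3}$ by $a$ and use the value on the resulting simplex of $w*L_j$. Every $p\varphi(\sigma)\cup\{v\}$ is a simplex of $K$, so these sets form a cone on $p\varphi$. Lift it to a cone $H$ on $\varphi$.

Extend $s$ by $s(\sigma\cup\{v\})=H(\sigma)$ for $\sigma\in D(L_j)\cone$. For $i>j$ with $v\in L_i$, extend $t_i$ and $G_i$ by
\[t_i(v)=H(\bot),\quad t_i(\{a,v\})=H(a_{i3}),\quad G_i(v)=H(w_i),\quad G_i(\{a,v\})=H(\{a_{i3},w_i\}).\]
Then $G_i$ is a $v_i$-cone on $t_i$. The values of $H$ on the vertices and edges of the path $a-a_{i1}-a_{i2}-a_{i3}$ form a zigzag from $s(\{a,v\})$ to $t_i(\{a,v\})$ of the required kind. This completes the induction.
\end{proof}

A connected closed triangulated surface other than $\partial\Delta^3$ has a vertex of degree at least four, and the link of this vertex is flag. Every non-empty proper induced subcomplex has a vertex whose link is a proper subgraph of a cycle, hence flag as well. This gives the statement about surfaces in the introduction.

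Finally, we transfer our results to relative categories. Write $\widehat{\CC}$ for the category $\CC$ with all morphisms as weak equivalences. The Barwick--Kan model structure is lifted from the complete Segal space model structure along an adjunction $K_\xi\dashv N_\xi$ \cite{BK}. The underlying category of $K_\xi T$ is naturally $c\Sd^2$ of the diagonal of the bisimplicial set $T$; see \cite[Section 2]{Mei}.

\begin{cor}\label{BKCor}
The underlying category of a cofibrant relative category is a peelable poset. A relative category of the form $\widehat{\CC}$ is cofibrant, respectively fibrant, if and only if $\CC$ is so in the Thomason model structure. In particular, the main theorem and Theorems \ref{Fibrant} and \ref{Surfaces} apply to it.
\end{cor}
\begin{proof}
The forgetful functor preserves colimits and sends the generating cofibrations to Thomason cofibrations. The functor $\CC\mapsto\widehat{\CC}$ preserves colimits and sends $S_n\to\KK(S_n)$ to the image under $K_\xi$ of the boundary inclusion of bidegree $(0,n)$. This proves the statements on cofibrancy.

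By adjunction, $N_\xi\widehat{\CC}$ is the simplicial space $[k]\mapsto T^{\Delta[k]}$ with $T=\Ex^2\Nerve\CC$. If $T$ is a Kan complex, this is Reedy fibrant and homotopically constant, hence a complete Segal space. Conversely, if it is Reedy fibrant, then its zeroth space $T$ is a Kan complex.
\end{proof}

\section{General Criteria for Lifting Cones}\label{ConeSection}
It remains to prove Proposition \ref{Criteria}.

\begin{proof}[Proof of Proposition \ref{Criteria}(1)]
Let $K$ be the simplicial complex of bounded subsets of $Q$. The maps $q\mapsto\down q$ and $\sigma\mapsto\sup\sigma$ make $Q$ a retract of $D(K)$. Hence $D(\Delta(Q))$ is a retract of $D=c\Sd^2K$, and it suffices to show that $D\to\KK(D)$ is a cofibration.

Embed $K$ into some $\partial\Delta[n]$. Then $D\to S_n\to\KK(S_n)$ is a cofibration. For a chain $\gamma\in S_n\cone$, let $\rho\gamma\in D\cone$ be the subchain of its members lying in $K$. Define $\KK(S_n)\to\KK(D)$ as the identity on $D\times0$, and as $\rho$ followed by the inclusion of $D\cone$ into $\KK(D)$ on all other elements. This is an order-preserving retraction under $D$.
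\end{proof}

For the other two parts, fix a functor $p\colon X\to Y$, a flag complex $F$ and a lifting problem. It consists of $\varphi\colon D(F)\to X$ and an extension $\psi\colon D(F*v)\to Y$ of $p\varphi$. We will work with several provisional copies of $v$ at once.

A \emph{partial solution} is a flag complex $Z$ on a vertex set $A\sqcup M$, together with a functor $\varphi_Z\colon D(Z)\to X$, subject to the following conditions:
\begin{itemize}
\item $A$ is a set of vertices of $F$, on which $Z$ and $F$ induce the same complex, and $\varphi_Z$ agrees with $\varphi$ there;
\item the vertices of $M$ are pairwise adjacent;
\item $p\varphi_Z=\psi\pi$, where $\pi\colon Z\to F*v$ sends $M$ to $v$.
\end{itemize}
We say that $Z$ \emph{can be coned} if it extends to a partial solution with one more vertex in $M$, adjacent to all others. This is the case if $Z$ is $p$-free. If $Z$ can be coned and $A$ contains all vertices of $F$, then the lifting problem has a solution.

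We will use the following step repeatedly. If $i\in A$ and $Z-i$ can be coned, then gluing the cone to $Z$ gives a partial solution with a new vertex $m_i\in M$ that is adjacent to all other vertices except $i$.

The \emph{complement graph} on a set of vertices joins two distinct vertices if they are not adjacent.

\begin{lemma}\label{Strip}
Let $Z$ be a partial solution on $A\sqcup M$. Assume one of the following:
\begin{itemize}
\item[(a)] $A_0=A$ has at least two elements, its complement graph is connected, and all $\Delta(Q_n)$ with $n\geq2$ are $p$-free;
\item[(b)] $A_0=A\setminus\{c\}$ for a vertex $c\in A$ adjacent to all other vertices of $Z$, and $p$ is a trivial fibration.
\end{itemize}
Suppose that for every $i\in A_0$ some $m_i\in M$ is adjacent to all other vertices except possibly $i$. Then $Z$ can be coned.
\end{lemma}
\begin{proof}
If some $m\in M$ is adjacent to all of $A$, we extend $\varphi_Z$ along the simplicial map that sends the new vertex to $m$. Assume that there is no such $m$.

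For each component of the complement graph on $A_0$, choose a walk $i_1,\dots,i_n$ that passes through all its vertices and edges, where $n=1$ for an isolated vertex. Take a copy of $Q_n$ for this walk, which we call a \emph{block}. We index the blocks by disjoint sets of indices $j$.

In case (a), let $Q$ be the only block. In case (b), let $Q$ be the ordinal sum of the blocks, with one extra element at the bottom and one between any two consecutive blocks. We call these extra elements \emph{cuts}. The poset $Q$ is bounded complete: a pair in a block that is bounded in $Q$ but not in the block has the next cut as its supremum. So in both cases $\Delta(Q)$ is $p$-free.

Assign a non-empty chain in $Q$ to each vertex of $Z$ by
\[\gamma_i=\{a_j\mid i_j=i\}\quad(i\in A_0),\qquad\gamma_m=\{z_j\mid m\text{ is not adjacent to }i_j\}\quad(m\in M),\]
and let $\gamma_c$ be the set of cuts in case (b). The only incomparable pairs in $Q$ are the $\{a_j,z_j\}$ and the $\{a_j,a_{j+1}\}$ within a block. Since the walks use all edges, two distinct vertices $x,x'$ of $Z$ are adjacent if and only if $\gamma_x\cup\gamma_{x'}$ is a chain. Thus
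\[\alpha\colon D(Z)\to D(\Delta(Q)),\qquad\alpha(\sigma)=\bigcup_{x\in\sigma}\gamma_x\]
is well defined.

Next, assign a vertex $h(q)$ of $Z$ to each $q\in Q$. Put $h(z_j)=m_{i_j}$, and $h(q)=c$ for a cut $q$. If the block of $a_j$ has length at least two, choose an index $j'=j\pm1$ in this block and put $h(a_j)=m_{i_{j'}}$. If it has length one, put $h(a_j)=i_j$. For a non-empty chain $\gamma$ in $Q$, define
\[f(\gamma)=\{x\mid\gamma_x\subseteq\gamma\}\cup h(\gamma).\]

We claim that $f(\gamma)$ is a simplex of $Z$. The vertices in the first set are pairwise adjacent. A value $h(q)$ in $A_0$ belongs to the first set anyway, and $c$ is adjacent to everything. If $h(q)$ was defined as $m_i$, then $q$ is incomparable with an element of $\gamma_i$. So for $q\in\gamma$ the vertex $i$, which is the only non-neighbor of $m_i$, is not in $f(\gamma)$. This proves the claim.

We have obtained an order-preserving map $f\colon D(\Delta(Q))\to D(Z)$ with $\sigma\subseteq f\alpha(\sigma)$. The chains $\gamma_x$ for $x\in A$ are disjoint from those of all other vertices, and therefore $f\alpha(\sigma)\setminus\sigma\subseteq M$.

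Now $\gamma\mapsto\psi(\pi f(\gamma)\cup\{v\})$, with apex $\psi(v)$, is a cone on $p\varphi_Zf$. Lift it to a cone $G$ on $\varphi_Zf$. Then $G\alpha$, with apex $G(\bot)$ and the maps
\[\varphi_Z(\sigma)\to\varphi_Z(f\alpha\sigma)\to G(\alpha\sigma),\]
is a cone on $\varphi_Z$. It lies over $\sigma\mapsto\psi(\pi\sigma\cup\{v\})$, because $\pi f\alpha(\sigma)\cup\{v\}=\pi\sigma\cup\{v\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Criteria}(2)]
Let $p$ be a trivial fibration and let $c$ be a cone point of $F$. We show by induction on $|A|$ that a partial solution on $A\sqcup M$ can be coned whenever $c\in A$ and $c$ is adjacent to all of $M$.

For each $i\in A\setminus\{c\}$ in turn, apply the induction hypothesis to the current partial solution with $i$ deleted, and add the resulting vertex $m_i$ to $M$. Lemma \ref{Strip}(b) then cones the enlarged partial solution, and hence the given one. The case where $A$ contains all vertices and $M=\emptyset$ solves the lifting problem.
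\end{proof}

\begin{proof}[Proof of Proposition \ref{Criteria}(3)]
For a set $S$ of vertices of $F$, let $S^\perp$ be the set of vertices outside $S$ that are adjacent to all of $S$. We claim that a partial solution on $A\sqcup M$ can be coned if there is a subset $S\subseteq A$ such that
\begin{itemize}
\item $y\in S$, the complement graph on $S$ is connected, and $S^\perp\subseteq A$;
\item $M=\{m_s\mid s\in S\}$, where $m_s$ is adjacent to all vertices of $A$ except $s$.
\end{itemize}
As $F-y$ is $p$-free, there is such a partial solution with $S=\{y\}$ and with $A$ containing all vertices. So the claim implies the proposition. We prove it by induction on $|A|$ and, for fixed $A$, on $|A\setminus S|$.

Suppose first that some $z\in A\setminus S$ does not lie in $S^\perp$. The hypotheses hold for $A\setminus\{z\}$ with the same $S$ and $M$. By induction we can add a vertex $m_z$ adjacent to everything but $z$. The complement graph on $S\cup\{z\}$ is connected, and $(S\cup\{z\})^\perp\subseteq S^\perp$. So the hypotheses hold for $A$ and $S\cup\{z\}$, and we conclude by induction.

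We are left with the case $A=S\cup S^\perp$. If $S^\perp$ is empty, then $S\neq\{y\}$, because the join $(\{y\},\{y\})$ has a center other than $y$. In this case Lemma \ref{Strip}(a) applies.

If $S^\perp$ is not empty, then the join $(S,S^\perp)$ has a center $c\neq y$. This vertex cannot lie in $S$, since it would be isolated in the connected complement graph on $S$, which also contains $y$. Thus $c\in S^\perp$, and $c$ is adjacent to all other vertices of $A$ and to every $m_s$. The partial solution is therefore a flag cone. It is $p$-free by assumption, so it can be coned.
\end{proof}

\end{document}
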